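\documentclass[letterpaper,11pt]{article}
\usepackage[totalwidth=460pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{\textbf{Unpaired Bethe Roots in the $SO(5)$ Symmetric D3-D7 dCFT and the Classification of Integrable Fuzzy Funnels}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the defect CFT dual to the $SO(5)$ symmetric D3-D7 probe brane system, the tree-level one-point functions of the $SO(6)$ sector are integrable: they vanish unless the Bethe roots are paired. We show that this selection rule fails, already at tree level, for superconformal descendants of the same operators. For an infinite series of descendants with three unpaired roots we derive a closed formula for the one-point function, valid for any length and any instanton number. We then determine all Hermitian scalar backgrounds for which the rule holds both for the $SO(6)$ sector and for its scalar level-two descendants. They are the direct sums of one-dimensional blocks and fuzzy two-spheres. In particular, the only irreducible conformal fuzzy funnel which can be integrable is the half-BPS funnel of the D3-D5 system.
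\end{abstract}

\section{Introduction and Motivation}

Probe branes with world-volume flux in $AdS_5\times S^5$ give rise to domain walls of $\mathcal N=4$ SYM at which the scalar fields have a pole. For the half-BPS D3-D5 system the residue is a fuzzy two-sphere~\cite{CMT99}. For the $SO(5)$ symmetric D3-D7 system, which has no supersymmetry, it is a fuzzy four-sphere~\cite{CLT,CMT01,MW}. In both cases the tree-level one-point function of an operator made of scalars is the overlap of a Bethe state with a matrix product state (MPS)~\cite{dLKZ}. Such a state is called integrable if only Bethe states with paired roots overlap with it~\cite{PPV1}.

Non-protected operators of the D3-D7 theory were first studied by de Leeuw, Kristjansen and Linardopoulos~\cite{source}. They obtained a selection rule on the numbers of roots, argued that the roots must be paired, and computed the one-point functions with two excitations for all instanton numbers. The MPS was later shown to be annihilated by all odd charges~\cite{dLKL18}, and a determinant formula for the whole $SO(6)$ sector was found in~\cite{twisted}, see also~\cite{GomborAll}. The $SO(5)$ symmetric wall is accordingly listed as integrable in~\cite{twisted}, in contrast to the $SO(3)\times SO(3)$ symmetric one~\cite{nonint}. Further integrable MPS built from gamma matrices and fuzzy spheres appear in~\cite{PPV2,dLH}.

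All of these results concern operators made of scalars. For the D3-D5 wall integrability extends to other sectors~\cite{KMZ,GB}, but for the D3-D7 wall the evidence has been indirect. Gombor and Bajnok~\cite{GB} argued, from the symmetries available to an asymptotic $K$-matrix, that its integrability should not persist at higher loops. On the other hand, the $AdS_4$ part of the bosonic string boundary conditions is classically integrable~\cite{review}. We are not aware of an earlier example of an unpaired operator with a non-zero one-point function in this theory, nor of a classification of integrable walls that assumes no symmetry.

Here we supply both. Without supersymmetry the members of a superconformal multiplet have independent one-point functions, although they are described by the same Bethe roots. For the scalar descendants at level two the one-point function is an overlap with a tangent vector to the MPS, and one can ask whether this vector is integrable too. Theorem~\ref{thm:class} answers this question for arbitrary Hermitian matrices. Theorem~\ref{thm:formula} evaluates the overlap in the D3-D7 theory for all multiplets that contain a regular three-magnon state of the $SU(2)$ sector. The roots of these states are never paired, and the first non-zero one-point function occurs at dimension six.

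Section~\ref{sec:funnel} collects properties of the classical solution and section~\ref{sec:chain} fixes the spin chain conventions. Section~\ref{sec:general} introduces the descendants and states the classification. Section~\ref{sec:specific} gives the explicit one-point functions and section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{The fuzzy funnel solution\label{sec:funnel}}

By a conformal fuzzy funnel we mean a classical solution on the half-space $z>0$ with vanishing gauge fields and fermions and with
\begin{equation}
\Phi^{\rm cl}_i=\frac{\omega_i}{z},\qquad \omega_i^\dagger=\omega_i,\qquad [\omega_j,[\omega_j,\omega_i]]=2\omega_i,\qquad i=1,\dots,6 .\label{eom}
\end{equation}
Repeated indices are summed. The D3-D5 wall is the Nahm pole $\omega=\pm(t_1,t_2,t_3,0,0,0)$ with $[t_a,t_b]=i\epsilon_{abc}t_c$. The non-zero block of the D3-D7 wall is $\omega=G/\sqrt8$ with $G=(G_1,\dots,G_5,0)$.

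\paragraph{G-matrices} We use the gamma matrices of~\cite{source}, namely $\gamma_{1,2,3}=\sigma_2\otimes\sigma_{1,2,3}$, $\gamma_4=\sigma_1\otimes1$ and $\gamma_5=\sigma_3\otimes1$. The matrix $G_i$ is $\gamma_i$ acting as a one-body operator on $n$ bosons, so its size is $d_G=\frac16(n+1)(n+2)(n+3)$. With $F_{ij}=[G_i,G_j]$ one has
\begin{equation}
G_sG_s=n(n+4),\qquad [G_k,F_{ij}]=4(\delta_{ki}G_j-\delta_{kj}G_i),\qquad i,j,k\le5. \label{Galg}
\end{equation}
We split the four oscillators into doublets $a_\alpha,b_\alpha$, with occupation numbers $N_a+N_b=n$ and spins $\vec S_a,\vec S_b$. Then $G_5=N_a-N_b$ and $G_4=a^\dagger_\alpha b_\alpha+b^\dagger_\alpha a_\alpha$.

\paragraph{Properties} Three identities will be needed. First, for any polynomial $p=p(G_5)$,
\begin{equation}
F_{1s}\,p\,G_s+G_s\,p\,F_{1s}=-4[G_1,p].\label{idI}
\end{equation}
Indeed, \eqref{Galg} gives $F_{1s}G_s=-G_sF_{1s}=8G_1$, and $F_{1s}$ commutes with $p$ for $s\le4$. The left-hand side is therefore $-8[G_1,p]+[[F_{15},G_5],p]$, and $[F_{15},G_5]=4G_1$. Secondly,
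\begin{equation}
G_2F_{34}+G_3F_{42}+G_4F_{23}=(n+2)[G_1,G_5].\label{idII}
\end{equation}
To see this, note that $F_{12}=4i(S_a^3+S_b^3)$ and $F_{34}=-4i(S_a^3-S_b^3)$, and cyclically in $1,2,3$. Hence $F_{12}F_{34}+F_{13}F_{42}+F_{14}F_{23}=16(\vec S_a^{\,2}-\vec S_b^{\,2})=4(n+2)G_5$, and commuting with $G_1$ gives \eqref{idII}. Thirdly,
\begin{align}
\tau(a,b)&\equiv\tr\big(G_1G_5^aG_1G_5^b\big)=\big(1+(-1)^{a+b}\big)\sum_r w_r\,(r+1)^a(r-1)^b,\label{tau}\\
w_r&=\tfrac1{32}\big[(n+1)^2-r^2\big]\big[(n+3)^2-r^2\big].\label{w}
\end{align}
Here and below $r$ runs over $-n+1,-n+3,\dots,n-1$. For the proof we use $SO(4)$ symmetry to replace $G_1$ by $G_4$, which connects the eigenspaces $G_5=r\pm1$. The trace of $(b^\dagger_\alpha a_\alpha)(a^\dagger_\beta b_\beta)$ over the eigenspace $N_a-N_b=r-1$ is $\frac12(N_a+1)(N_a+2)N_b(N_b+1)=w_r$. The two orders in which the eigenspaces can be visited are related by $r\to-r$.

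\section{The integrable $SO(6)$ spin chain\label{sec:chain}}

Single-trace operators $\cO=\cO^{i_1\dots i_L}\tr(\Phi_{i_1}\cdots\Phi_{i_L})$ mix at one loop according to~\cite{MZ}
\begin{equation}
\mathbb H=\sum_{l=1}^L\big(1-\mathbb P_{l,l+1}+\tfrac12\mathbb K_{l,l+1}\big),
\end{equation}
where $\mathbb P$ permutes and $\mathbb K$ contracts two sites. An eigenvalue $\gamma$ corresponds to the anomalous dimension $\lambda\gamma/8\pi^2$. As in~\cite{source}, a Bethe state of type $(L,N_1,N_2,N_3)$ has $N_1$ momentum carrying roots, $N_2$ and $N_3$ auxiliary roots, and highest weight $(J_1,J_2,J_3)=(L-N_1,\,N_1-N_2-N_3,\,N_2-N_3)$. Our complex fields have unit norm,
\begin{equation}
W=\tfrac1{\sqrt2}(\Phi_1+i\Phi_2),\qquad Y=\tfrac1{\sqrt2}(\Phi_3+i\Phi_4),\qquad Z=\tfrac1{\sqrt2}(\Phi_5+i\Phi_6).
\end{equation}
The planar norm of an operator with a cyclic coefficient tensor is $\|\cO\|^2=L\sum|\cO^{i_1\dots i_L}|^2$.

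The $R$-matrix is $u(u+2)+(u+2)\mathbb P-u\mathbb K$. We put $u+1=1/(ix)$ and rescale it to
\begin{equation}
\cL(x)=1+x^2+ix(\mathbb P-\mathbb K)-x^2(\mathbb P+\mathbb K),\qquad t(x)=\tr_0\cL_{01}(x)\cdots\cL_{0L}(x).\label{Lax}
\end{equation}
A partial transposition exchanges $\mathbb P$ and $\mathbb K$. Hence both the transpose and the space reflection of $t(x)$ equal $t(-x)$, and the commuting operators $t(x)$ are Hermitian for real $x$. The standard definition~\cite{PPV1,dLKL18,twisted} of an integrable state is
\begin{equation}
t(x)|\Psi\rangle=t(-x)|\Psi\rangle\qquad\text{for all }x.\label{int}
\end{equation}
We call an eigenstate \emph{unpaired} if its eigenvalue is not an even function of $x$. Condition \eqref{int} says precisely that $|\Psi\rangle$ has no overlap with unpaired eigenstates. Bethe states whose roots are paired as in~\cite{source}, or in the achiral way of~\cite{GB}, have even eigenvalues.

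\section{One-point functions --- general considerations\label{sec:general}}

Let $\omega$ be any six Hermitian matrices and let $\cO(\omega)$ be the result of substituting them for the scalars in $\cO$. If the classical scalars equal $\omega$ at the insertion point, the unit normalized operator has the tree-level one-point function $(8\pi^2/\lambda)^{L/2}\,\cO(\omega)/\|\cO\|$~\cite{dLKZ}. The number $\cO(\omega)$ is the overlap of $\cO$ with
\begin{equation}
|\omega\rangle_L=\tr(\omega_{i_1}\cdots\omega_{i_L})\,|i_1\dots i_L\rangle .
\end{equation}

\paragraph{Descendants} In ten-dimensional notation the Poincar\'e supercharges act as $\cQ_\alpha\Phi_i\propto(\Gamma_i\Psi)_\alpha$ and $\cQ_\alpha\Psi^\beta\propto\mathcal F_{MN}(\Gamma^{MN})^\beta{}_\alpha$, where $\mathcal F_{jk}\propto[\Phi_j,\Phi_k]$. The Lorentz scalars at level two are generated by
\begin{equation}
\cQ_m\propto m_{jkl}\,(\Gamma^{jkl})^{\alpha\beta}\cQ_\alpha\cQ_\beta ,
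\end{equation}
with $m$ a three-form on $\mathbb R^6$, which we may take real. Since $m_{jkl}\tr(\Gamma^{jkl}\Gamma_i\Gamma^{MN})\mathcal F_{MN}$ is a non-zero multiple of $m_{ijk}\mathcal F_{jk}$, we can normalize $\cQ_m$ by $\cQ_m\Phi_i=-i\,m_{ijk}\Phi_j\Phi_k$. Terms in which the two supercharges act on different fields contain fermions and vanish on the background. The classical value of $\cQ_m\cO$ is thus
\begin{equation}
\delta_m\cO(\omega)=\frac{d}{d\epsilon}\cO(\omega+\epsilon\eta^m)\Big|_{\epsilon=0},\qquad \eta^m_i=-i\,m_{ijk}\,\omega_j\omega_k .\label{eta}
\end{equation}
The matrices $\eta^m_i$ are Hermitian, and $\delta_m\cO(\omega)$ is the overlap of $\cO$ with the tangent vector
\begin{equation}
|\omega;m\rangle_L=\frac{d}{d\epsilon}\,|\omega+\epsilon\eta^m\rangle_L\Big|_{\epsilon=0}.
\end{equation}
Higher-order mixing does not affect \eqref{eta}. For canonically normalized fields every classical field is of order $1/g_{\rm YM}$, while the corrections to $\cO$ carry positive powers of $g_{\rm YM}$ and contain at most $L$ fields.

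\paragraph{Selection rule} For the D3-D7 wall the vectors $|G;m\rangle$ transform under $SO(5)$ like $m$, that is, in two copies of the representation with highest weight $(1,1)$. This occurs in $(J_1,J_2,J_3)$ only if $J_1\ge1\ge J_2\ge1\ge|J_3|$. A non-zero one-point function of $\cQ_m\cO$ therefore requires
\begin{equation}
N_1=N_2+N_3+1,\qquad |N_2-N_3|\le1 .\label{rule}
\end{equation}
The rule for $\cO$ itself is $N_1=2N_2=2N_3$~\cite{source}. The descendants thus probe Bethe states about which the determinant formula of~\cite{twisted} gives no information.

\paragraph{Integrable backgrounds} Pairing is a property of a whole superconformal multiplet. In an integrable dCFT the descendants of an unpaired operator must therefore have vanishing one-point functions as well. We say that $\omega$ is \emph{integrable at level two} if $|\omega\rangle_L$ and all $|\omega;m\rangle_L$ satisfy \eqref{int} for every sufficiently large $L$. Being Hermitian, $\omega$ is a direct sum of irreducible blocks.

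\begin{theorem}\label{thm:class}
Six Hermitian matrices $\omega$ are integrable at level two if and only if each irreducible block either is one-dimensional or equals $\kappa\,(t_1,t_2,t_3,0,0,0)$ up to an $SO(6)$ rotation. Here $\kappa\neq0$ is real and the $t_a$ form an irreducible representation of $\alg{su}(2)$. The rotation, the constant $\kappa$ and the representation may depend on the block.
\end{theorem}

The proof is in appendix~\ref{app:class}. It uses neither the equations of motion nor an assumption about symmetry. If we do impose \eqref{eom}, the one-dimensional blocks vanish and $\kappa=\pm1$. Hence \emph{a conformal fuzzy funnel is integrable at level two if and only if each of its non-zero irreducible blocks is a Nahm pole}. For any other funnel there are infinitely many $L$ at which an unpaired operator, or one of its descendants, has a non-zero tree-level one-point function. This applies to the D3-D7 wall for every $n$, because the five $G_i$ act irreducibly and are linearly independent.

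\section{One-point functions of specific operators\label{sec:specific}}

We now return to the D3-D7 wall and consider the simplest cyclic states that obey \eqref{rule} with $N_2=N_3$.

\paragraph{States $(L,3,1,1)$:} Let $L\ge5$ and put both auxiliary roots at the origin. With $\xi_k=\xi(u_k)$ and $\xi(u)=(u+\frac i2)/(u-\frac i2)$, the Bethe equations become
\begin{equation}
\xi_k^{L+2}=\prod_{j\ne k}\frac{u_k-u_j+i}{u_k-u_j-i},\qquad \xi_1\xi_2\xi_3=1 .\label{BAE}
\end{equation}
These are the equations for a cyclic three-magnon state of the $SU(2)$ sector at length $L+2$, which belongs to the same superconformal multiplet~\cite{Beisert}. We consider regular solutions: the roots are finite and distinct, none equals $\pm i/2$, and no two differ by $i$. They are never paired, since the set $\{0,u,-u\}$ has $\xi_1\xi_2\xi_3=-1$. In terms of the energy $\gamma=\sum_k(u_k^2+\frac14)^{-1}$ and of $q=Q(\frac i2)=Q(-\frac i2)\ne0$, the Baxter polynomial and the third conserved charge are
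\begin{equation}
Q(u)=\prod_{k=1}^3(u-u_k)=\Big(u-\frac{\gamma q}2\Big)\Big(u^2+\frac14\Big)+q,\qquad
\sum_k\frac{u_k}{(u_k^2+\frac14)^2}=\frac{\gamma-6}{2q}.\label{Q}
\end{equation}
The $SU(2)$ operator is $\psi=\frac13\sum_{a+b+c=L-1}f(a,b,c)\tr(WZ^aWZ^bWZ^c)$, where
\begin{equation}
f(a,b,c)=\sum_{\sigma\in S_3}A_\sigma\,\xi_{\sigma_1}^{-a-1}\xi_{\sigma_3}^{\,b+1},\qquad
A_\sigma=\prod_{j<k}\frac{u_{\sigma_j}-u_{\sigma_k}+i}{u_{\sigma_j}-u_{\sigma_k}} .\label{f}
\end{equation}
By \eqref{BAE}, $f$ is invariant under cyclic permutations of its arguments. The norm is $\|\psi\|^2=\mathcal N/(L+2)$, where, with $u_{jk}=u_j-u_k$~\cite{Gaudin,Korepin},
\begin{equation}
\mathcal N=q^2\prod_{j<k}\Big(1+\frac1{u_{jk}^2}\Big)\,
\det_{3\times3}\bigg[\delta_{jk}\Big(\frac{L+2}{u_j^2+\frac14}-\sum_l\frac2{u_{jl}^2+1}\Big)+\frac2{u_{jk}^2+1}\bigg].
\end{equation}
We show in appendix~\ref{app:states} that the $(L,3,1,1)$ state is
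\begin{align}
\cO&=\sum_{a+b+c=L-3}g(a,b,c)\,\tr\big(WZ^a\Phi_sZ^b\Phi_sZ^c\big),\qquad \|\cO\|=\gamma\|\psi\|,\label{O}\\
g(a,b,c)&=f(a+1,b+1,c)-f(a+1,b,c+1)-f(a,b+2,c)+f(a,b+1,c+1).\label{g}
\end{align}

\begin{theorem}\label{thm:formula}
Let $m=e^1\wedge e^6\wedge e^5+e^2\wedge e^3\wedge e^4$, and let $\hat\cO$ be the unit normalized operator \eqref{O} for a regular solution of \eqref{BAE}. For every $n\ge1$, at tree level,
\begin{equation}
\langle\cQ_m\hat\cO\rangle=\Big(\frac{\pi^2}{\lambda}\Big)^{L/2}\frac{C}{\sqrt8\,z^{L+1}},\qquad C=\frac{\delta_m\cO(G)}{\|\cO\|},
\end{equation}
where
\begin{equation}
C=\frac{q}{2^{L/2+1}}\sqrt{\frac{L+2}{\mathcal N}}\;\sum_r c_r\,w_r\,(r+1)^L\,
\frac{24+\gamma(r+1)(r-3)}{\prod_{k=1}^3\big(u_k^2+\frac{r^2}4\big)},\qquad
c_r=\begin{cases} i(\gamma-6)/\gamma, & L\text{ odd},\\[2pt] (n+2)\,r/2, & L\text{ even}.\end{cases}\label{main}
\end{equation}
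\end{theorem}

The derivation is in appendix~\ref{app:sum}. The sum resembles the two-excitation formula of~\cite{source}, but the roots in it are unpaired. For odd $L$ it even has the third charge \eqref{Q} as a factor.

\paragraph{Large $n$:} At large $r$ the factor that multiplies $c_rw_r$ in \eqref{main} is $64\gamma\, r^{L-4}\big(1+\frac{L-2}r+O(r^{-2})\big)$. The leading term cancels between $r$ and $-r$, and the next one gives a Riemann sum. For a fixed state the sum in \eqref{main} is then asymptotic to
\begin{equation}
\frac{16\,i(\gamma-6)}{L(L-4)}\,n^L\quad(L\text{ odd}),\qquad\qquad
\frac{8\gamma(L-2)}{(L-3)(L-1)(L+1)}\,n^{L+2}\quad(L\text{ even}).
\end{equation}
Every multiplet of the series therefore has a non-zero one-point function at large enough $n$, provided $\gamma\ne6$ when $L$ is odd.

\paragraph{Dimension six:} For $L=5$ the equations \eqref{BAE} describe the parity pair of~\cite{BKS}, with $\gamma=5$ and $q=\pm1/\sqrt{15}$. The third charge is non-zero, and
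\begin{equation}
f(0,0,4)=f(0,2,2)=f(1,1,2)=1,\qquad f(0,1,3)=\overline{f(0,3,1)}=-\frac32+\frac{i}{2q}.
\end{equation}
Hence $\|\psi\|^2=15$ and $\mathcal N=105$. The part of $\cO$ that is odd under reversal of the trace is
\begin{equation}
\frac i{2q}\Big(2\tr\big(\Phi_s\Phi_s[Z^2,W]\big)+\tr\big(\Phi_sZ\Phi_s[Z,W]\big)\Big).
\end{equation}
By \eqref{typeA} only its second term contributes, and one finds $2^{3/2}\delta_m\cO(G)=\frac{2i}{q}\tr[G_5,G_1]^2$. From \eqref{Galg}, $\tr[G_5,G_1]^2=-4\tr G_1^2=-\frac45n(n+4)d_G$. We obtain
\begin{equation}
|C|=\frac{\sqrt2}{75}\,n(n+1)(n+2)(n+3)(n+4).\label{six}
\end{equation}
The pairing rule is thus violated at dimension six for every instanton number. This computation also checks \eqref{main}. For $n=1$ the sum has the single term $r=0$, with $w_0=2$ and $\prod_ku_k^2=(3q/8)^2$, and both formulas give $|C|=8\sqrt2/5$.

\section{Discussion and Conclusion\label{sec:concl}}

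The integrability of the $SO(5)$ symmetric D3-D7 wall does not extend from the $SO(6)$ sector to the supermultiplets of its operators. This supports the expectation of~\cite{GB} that the full theory is not integrable, and shows that no loop computation is needed to see it. The $SU(2)$ sector, whose non-protected operators have vanishing one-point functions~\cite{source}, provides the counterexamples through other members of its multiplets.

Theorem~\ref{thm:class} shows that the same happens for every conformal fuzzy funnel that is not built from Nahm poles. For an irreducible funnel, integrability thus implies supersymmetry. Different blocks of a reducible funnel may preserve different supercharges, which cannot be detected at tree level.

Only the values of the scalars at the insertion point enter \eqref{eta}, so the theorem also constrains defects of higher co-dimension. For instance, the MPS built from $d$ gamma matrices are integrable~\cite{PPV2}, but they are not integrable at level two for $d=2,4,5,6$. The case $d=2$ occurs for the rigid surface defect of~\cite{CKS}. There the descendants carry one more inverse logarithm than the leading singularity studied in that work. In general the condition of the theorem is necessary for integrability in all sectors, but not sufficient: ordinary Gukov-Witten defects have commuting scalars and fail in the $SL(2)$ sector~\cite{CKS}.

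We have not obtained a formula for descendants with an arbitrary number of roots. The simplicity of \eqref{main} suggests that one may exist despite the absence of pairing. It would also be interesting to find the order in $\lambda$ at which unpaired operators of the $SO(6)$ sector itself acquire one-point functions.

\appendix
\section{Proof of Theorem~\ref{thm:class}\label{app:class}}

We turn \eqref{int} into an intertwining relation for dressed matrices, following~\cite{PPV2}, and expand it around $x=0$. That such an expansion leads to a symmetric pair is known for rational $K$-matrices~\cite{GomborK}. The additional step is to carry the expansion over to the tangent vector, and then to use positivity.

\paragraph{Traces and their derivatives} Let $\mathcal I$ be the ideal of non-commutative polynomials in six variables spanned by the words of length at least $L_0\geq1$. Let $B^1,\dots,B^p$ be inequivalent, non-zero, irreducible Hermitian six-tuples. By the density theorem, evaluation maps the polynomials onto the direct sum of the $p$ full matrix algebras. The same holds for $\mathcal I$, since its image is an ideal and a non-zero Hermitian matrix is not nilpotent. This has two consequences.
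\begin{itemize}
\item[(a)] Two Hermitian tuples with the same traces on $\mathcal I$ have the same non-zero irreducible blocks.
\item[(b)] If $n_\alpha>0$ and $\sum_\alpha n_\alpha\frac d{d\epsilon}\tr w(B^\alpha+\epsilon C^\alpha)|_{\epsilon=0}=0$ for all $w\in\mathcal I$, then $C^\alpha_i=[\Xi^\alpha,B_i^\alpha]$ for some matrices $\Xi^\alpha$.
\end{itemize}
For (a), choose $w$ equal to the identity on one class of blocks and zero on the others. For (b), write $v'_\alpha=\frac d{d\epsilon}v(B^\alpha+\epsilon C^\alpha)|_{\epsilon=0}$. If a polynomial $v$ vanishes on all $B^\alpha$, the hypothesis applied to $vw$ gives $\sum_\alpha n_\alpha\tr\big(v'_\alpha\, w(B^\alpha)\big)=0$ for all $w\in\mathcal I$, so all $v'_\alpha$ vanish. Hence $v(B)\mapsto v'$ is a well-defined derivation of a direct sum of matrix algebras, and every such derivation is inner.

\paragraph{Dressed matrices} Let $e_{ij}$ be the matrix units of the auxiliary space $\mathbb C^6$, and let $M_{ij}=i(e_{ji}-e_{ij})$. By \eqref{Lax} we have $t(x)|\omega\rangle_L=|\cA^\omega(x)\rangle_L$, where
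\begin{equation}
\cA^\omega_i(x)=1\otimes\omega_i+x\,M_{ij}\otimes\omega_j+x^2(\delta_{ij}-e_{ij}-e_{ji})\otimes\omega_j .
\end{equation}
These matrices are linear in $\omega$, and Hermitian for real $x$. Below, ``generic'' means for all but finitely many real $x$. For a linear system depending polynomially on $x$, the dimension of the kernel at generic $x$ is at most its dimension at any given complex $x$.

Let $\omega$ and $\omega'$ be non-zero, irreducible and inequivalent. At $x=0$ there is no non-zero intertwiner between $\cA^\omega(x)$ and $\cA^{\omega'}(\pm x)$, so these tuples are generically inequivalent. Next take $x=-i$, where $\cA_i^\omega=2e_{ji}\otimes\omega_j$. A matrix $e_{ab}\otimes T_{ab}$ commutes with all of these if and only if $\delta_{bi}\sum_jT_{aj}\omega_j=\omega_aT_{ib}$ for all $a,b,i$. The $\omega_a$ have no common kernel, so $T_{ib}=0$ for $b\neq i$ and all diagonal entries are equal. The common entry commutes with $\omega$ and is therefore a scalar. Hence $\cA^\omega(x)$ generically has a trivial commutant and, being Hermitian, is irreducible.

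\paragraph{Reduction to one block} Suppose that a tuple is integrable at level two. The matrices $\eta^m$ have the same block structure as the tuple itself, and zero blocks can be dropped. We apply (a) and (b) to the dressed blocks. For each non-zero irreducible block $\omega$ and generic $x$ we find matrices $K(x)$ and $\Xi_m(x)$ such that
\begin{align}
K(x)\,\cA_i^\omega(x)\,K(x)^{-1}&=\cA_i^\omega(-x),\label{K}\\
K(x)\,\cA_i^{\eta^m}(x)\,K(x)^{-1}-\cA_i^{\eta^m}(-x)&=[\Xi_m(x),\cA_i^\omega(-x)].\label{Xi}
\end{align}
From now on $\omega$ is one such block, of size greater than one.

By irreducibility $K$ is unique up to a factor, and $\Xi_m$ is unique if we take it traceless. Both solve linear systems with rational coefficients. So $\Xi_m$ is rational in $x$, and $K$ can be chosen polynomial with $K(0)\ne0$. For real $x$ the matrix $K^\dagger K$ commutes with $\cA^\omega(x)$, so it is a scalar at generic $x$ and by continuity at $x=0$. Thus $K(0)$ is invertible. It commutes with $1\otimes\omega_i$, so $K(x)=(1+xK_1+\dots)(k\otimes1)$ for some $6\times6$ matrix $k$. The term of order $x$ in \eqref{K} reads
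\begin{equation}
N_{ij}\otimes\omega_j+[K_1,1\otimes\omega_i]=0,\qquad N_{ij}=M_{ij}+kM_{ij}k^{-1}.\label{K1}
\end{equation}

\paragraph{The symmetry algebra} Let $\alg h$ consist of the $X\in\alg{so}(6)$ for which $X_{ij}\omega_j=[\Lambda,\omega_i]$ for some $\Lambda$. One can take $\Lambda$ anti-Hermitian, so $\alg h$ is the Lie algebra of the rotations that are implemented by unitary conjugation. Let $\alg p$ be its orthogonal complement. We will use the following remark twice:
\begin{equation}
\text{if }\ U_{ij}=-U_{ji}\ \text{ and }\ U_{ij}\otimes\omega_j=[T,1\otimes\omega_i],\quad\text{then }\ X_{ij}U_{ij}=0\ \text{ for all }X\in\alg p .\label{remark}
\end{equation}
Indeed, each auxiliary matrix element of $U_{ij}$ is a complex antisymmetric matrix in $i,j$, whose real and imaginary parts lie in $\alg h$ because $\omega$ is Hermitian. Note also that $X_{ij}M_{ij}=-2iX$.

Suppose $\alg p\ne0$. Then \eqref{K1} and \eqref{remark} give $kXk^{-1}=-X$ on $\alg p$. Since $[\alg h,\alg p]\subset\alg p$, the space $\alg p+[\alg p,\alg p]$ is an ideal and so equals $\alg{so}(6)$. Conjugation by $k$ is therefore an involution of $\alg{so}(6)$, with fixed algebra $[\alg p,\alg p]=\alg p^\perp=\alg h$.

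Suppose $\alg p=0$. Every $R\in SO(6)$ is then implemented by a unitary $U_R$, and conjugation by $R\otimes U_R$ rotates the index of $\cA_i^\omega(\pm x)$. By uniqueness it multiplies $K(x)$ by a character of $SO(6)$, so it leaves $K(x)$ invariant.

In both cases $k$ commutes with $\alg h$. By Cartan's classification~\cite{Helgason}, $\alg h$ is one of
\begin{equation}
\alg{so}(6),\qquad\alg{so}(5),\qquad\alg{so}(4)\oplus\alg{so}(2),\qquad\alg u(3),\qquad\alg{so}(3)\oplus\alg{so}(3).\label{list}
\end{equation}

\paragraph{The tangent vector} We claim that $\Xi_m$ is regular at $x=0$. Otherwise $\Xi_m=x^{-p}(\Xi^0+x\Xi^1+\dots)$ with $p\ge1$ and $\Xi^0\ne0$. The left-hand side of \eqref{Xi} is $O(x)$, so the two leading orders give
\begin{equation}
\Xi^0=y\otimes1,\qquad\tr y=0,\qquad[y,M_{ij}]\otimes\omega_j=[\Xi^1,1\otimes\omega_i].
\end{equation}
If $\alg p\ne0$, then by \eqref{remark} $y$ commutes with $\alg p$, hence with $\alg{so}(6)$, and so $y=0$. If $\alg p=0$, we conjugate \eqref{Xi} by $R\otimes U_R$ with $R=-1$. This fixes $K$ and the quadratic expressions $\eta^m$, and it reverses the sign of $\omega$. By uniqueness it reverses the sign of $\Xi_m$, so again $y=0$. This contradiction proves the claim.

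We can now write $\Xi_m=y\otimes1+x\Xi^1+\dots$, and the term of order $x$ in \eqref{Xi} is
\begin{equation}
N_{ij}\otimes\eta^m_j+[K_1,1\otimes\eta^m_i]=[\Xi^1,1\otimes\omega_i]-[y,M_{ij}]\otimes\omega_j .\label{Xi1}
\end{equation}
Multiply \eqref{K1} and \eqref{Xi1} by $X\otimes1$ with $X\in\alg h$, and trace over the auxiliary space. Since $k$ commutes with $X$, we have $\tr(XN_{ij})=4iX_{ij}$. With $\Lambda_X=\frac i4\tr_0\big((X\otimes1)K_1\big)$ we get
\begin{equation}
X_{ij}\omega_j=[\Lambda_X,\omega_i],\qquad X_{ij}\eta_j^m-[\Lambda_X,\eta_i^m]=a_{ij}\omega_j+[\Lambda,\omega_i],
\end{equation}
for some $\Lambda$ and some antisymmetric $a$. By the first equation, the left-hand side of the second is $\eta_i^{X\cdot m}$, where $X\cdot m$ is the usual action on three-forms. The forms $X\cdot m$ span the orthogonal complement of the $\alg h$-invariant forms. Taking Hermitian parts, we conclude that
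\begin{equation}
\eta^m_i=a_{ij}\omega_j+[\Lambda,\omega_i]\qquad\text{for every $m$ orthogonal to the $\alg h$-invariant three-forms,}\label{ward}
\end{equation}
where $a$ is real and antisymmetric, and $a$ and $\Lambda$ depend on $m$.

\paragraph{Positivity} The antisymmetry of $m$ gives $[\omega_i,\eta^m_i]=0$, so $\tr(\eta^m_i[\Lambda,\omega_i])=0$. Therefore \eqref{ward} implies
\begin{equation}
\tr(\eta^m_i\eta^m_i)=\tfrac12\,a_{ij}\,m_{ikl}\,T_{jkl},\qquad T_{jkl}=-i\tr\big(\omega_j[\omega_k,\omega_l]\big),\label{pos}
\end{equation}
and $T$ is an $\alg h$-invariant three-form. The first four algebras in \eqref{list} have no such form. For $\alg{so}(5)$ the three-forms decompose as $\mathbf{10}\oplus\mathbf{10}$, and in the other three cases the connected group contains $-1$. In these cases $T=0$ and \eqref{pos} holds for all $m$. Then all $\eta^m$ vanish and the $\omega_i$ commute, which is impossible for an irreducible block of size greater than one.

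There remains $\alg h=\alg{so}(3)\oplus\alg{so}(3)$. Writing $e^{ijk}=e^i\wedge e^j\wedge e^k$, we may rotate $\omega$ so that the invariant forms are $e^{123}$ and $e^{456}$, and
\begin{equation}
T=\mu\,e^{123}+\mu'e^{456},\qquad\tr(\omega_i\omega_j)=\operatorname{diag}(\rho,\rho,\rho,\rho',\rho',\rho')_{ij},\qquad\rho\ge\rho' .
\end{equation}
Take $m=e^{156}$. Evaluating $\tr(\eta^m_1\omega_4+\omega_1\eta^m_4)$ once with \eqref{eta} and once with \eqref{ward} gives $\mu'=a_{14}(\rho'-\rho)$. Then \eqref{pos} becomes
\begin{equation}
\tr(\eta^m_i\eta^m_i)=a_{14}\,\mu'=a_{14}^2(\rho'-\rho)\le0 .
\end{equation}
Hence $\eta^m=0$, and in particular $[\omega_5,\omega_6]=[\omega_1,\omega_5]=0$. By $\alg h$-covariance $\omega_4,\omega_5,\omega_6$ commute with all $\omega_i$. They are thus scalars, and they vanish because their traces form an invariant vector.

Finally take $m=e^{423}$. The component $i=4$ of \eqref{ward} says that $-i[\omega_2,\omega_3]$ is a linear combination of $\omega_1,\omega_2,\omega_3$. Taking traces with these matrices gives $-i[\omega_2,\omega_3]=\kappa\,\omega_1$ with $\kappa=\mu/\rho$, and the cyclic permutations follow in the same way. Since the $\omega_i$ do not commute, $\kappa\ne0$ and $\omega_a=\kappa t_a$.

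\paragraph{The converse} It suffices to treat one block. A one-dimensional block has $\eta^m=0$ and can be rotated into the sixth direction. Then $K=\operatorname{diag}\big(1,1,1,1,1,\frac{x+i}{x-i}\big)$ solves \eqref{K}, which gives \eqref{int}. For $\omega=(t_1,t_2,t_3,0,0,0)$ in any irreducible representation, $|\omega\rangle_L$ satisfies \eqref{int} by~\cite[section 3]{dLKL18}. Here $\eta_i^m=\frac12m_{iab}\epsilon_{abc}t_c$. Its components with $i\le3$ equal $m_{123}\,\omega_i$, a rescaling, and those with $i\ge4$ are an infinitesimal rotation of $\omega$. The linear condition \eqref{int} is preserved by rescalings and rotations, so it holds for $|\omega;m\rangle_L$. \qed

\section{The $(L,3,1,1)$ states\label{app:states}}

Put $(X_1,X_2,X_3)=(Z,W,Y)$ and $\mathsf b(X_aX_b)=\epsilon_{abc}\bar X_c$. Let $\beta$ act on single traces of the $X_a$ by applying $\mathsf b$ to each pair of neighbours and summing. Let $\alpha$ be the restriction of $\beta$ to traces of $Z$ and $W$, followed by the reflection $Y\leftrightarrow\bar Y$. These maps are modelled on the length-changing supercharges of~\cite{Beisert}, but we verify their properties directly. We will show that $\cO=\beta\alpha\psi$.

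\paragraph{Energy and norm} In $\mathbb H\beta-\beta\mathbb H$ the terms acting on disjoint sites cancel. Using $\mathsf b(1-\mathbb P)=2\mathsf b$, the rest is the sum over triples of neighbouring sites of
\begin{equation}
(\tfrac12\mathbb K-\mathbb P)(\mathsf b_{12}+\mathsf b_{23})+\mathsf b_{12}\mathbb P_{23}+\mathsf b_{23}\mathbb P_{12}-\mathsf b_{12}-\mathsf b_{23}.
\end{equation}
This maps $X_aX_bX_d$ to $(\epsilon_{abd}\delta_{ce}-\epsilon_{bdc}\delta_{ae}-\epsilon_{dac}\delta_{be}-\epsilon_{abc}\delta_{de})(\bar X_cX_e+X_e\bar X_c)$, which vanishes by the Schouten identity. So $\beta$ and $\alpha$ commute with $\mathbb H$. Moreover $\mathsf b^\dagger\mathsf b=1-\mathbb P$, and the single barred field marks the place where $\mathsf b$ has acted. Hence $\|\beta\chi\|^2=\gamma\|\chi\|^2$ whenever $\mathbb H\chi=\gamma\chi$. It follows that $\beta\alpha\psi$ has energy $\gamma$ and norm $\gamma\|\psi\|$.

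\paragraph{Highest weight} The map $\beta$ commutes with $\alg{su}(3)$, and $\alpha$ commutes with $\alg{su}(2)$. The generator $Y\to W$ annihilates $\alpha\psi$, because each string of $Z$'s loses one field at either end, with opposite signs. So $\beta\alpha\psi$ is of highest weight for $\alg{su}(3)$. It is also symmetric under $Y\leftrightarrow\bar Y$, since both fields arise from $[Z,W]$ in the same way. This reflection exchanges the second and third simple roots, so $\beta\alpha\psi$ has $\alg{so}(6)$ highest weight $(L-3,1,0)$.

\paragraph{Wave function} The coefficient of $\tr(WZ^aYZ^b\bar YZ^c)$ in $\beta\alpha\psi$ is \eqref{g}. A state of this weight is determined by its terms containing $Y$ and $\bar Y$, provided it is annihilated by the raising operators $(Y\to W,\ \bar W\to-\bar Y)$ and $(Y\to Z,\ \bar Z\to-\bar Y)$. Indeed, each remaining term has exactly one $\bar W$ or exactly one $\bar Z$, and on such terms the respective operator is injective. Both operators annihilate the sum in \eqref{O}, which therefore equals $\beta\alpha\psi$.

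Finally, \eqref{f}, \eqref{g} and $\xi_1\xi_2\xi_3=1$ give
\begin{equation}
g(a,b,c)=\sum_\sigma A_\sigma\,\xi_{\sigma_1}^{-a-1}\xi_{\sigma_3}^{\,b+1}\,\phi_\sigma(2)\,\phi_\sigma(3),\qquad
\phi_\sigma(k)=\frac{i}{u_{\sigma_k}-\frac i2}\prod_{l>k}\xi_{\sigma_l}.
\end{equation}
This is the $WY\bar Y$ component of the nested Bethe wave function~\cite{Basso} with both auxiliary roots at zero. By the preceding paragraph, $\cO$ is that Bethe state.

\section{Proof of Theorem~\ref{thm:formula}\label{app:sum}}

We write $D=2^{(L-2)/2}\delta_m\cO(G)$, which amounts to substituting $Z\to G_5$ and $W\to G_1+iG_2$. We split $D=D'+D''$ according to $m=e^{165}+e^{234}$. Two kinds of terms will drop out. First, the trace of an $\alg{so}(4)$ generator times an $\alg{so}(4)$ invariant matrix vanishes. Secondly, $\tr(G_2G_5^aG_1G_5^b)=0$ by $SO(4)$ symmetry.

\paragraph{The traces} For $e^{165}$ the only non-zero component of $\eta$ is $\eta_6=-i[G_5,G_1]$. Thus $Z$ varies by $[Z,G_1]$, while $W$ and $\Phi_s\otimes\Phi_s$ do not vary. The trace is unchanged if all its factors vary by $[\,\cdot\,,G_1]$. We may therefore keep $Z$ fixed and vary $W$ and $G_s$ by $[G_1,\,\cdot\,]$ instead. The variation of $W$ is an $\alg{so}(4)$ generator and drops out, and \eqref{idI} gives
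\begin{equation}
D'=-4\sum g(a,b,c)\,\big[\tau(a,b+c)-\tau(a+b,c)\big].\label{typeA}
\end{equation}
For $e^{234}$ we have $(\eta_2,\eta_3,\eta_4)=-i(F_{34},F_{42},F_{23})$. These commute with $G_5$, and the variation of $W$ drops out again. By \eqref{idII}, $\eta_sG_s=G_s\eta_s=i(n+2)[G_5,G_1]$. With $\tau'(a,b)=\tau(a+1,b)-\tau(a,b+1)$,
\begin{equation}
D''=i(n+2)\sum g(a,b,c)\,\big[\tau'(a,b+c)+\tau'(a+b,c)\big].
\end{equation}
The function $\tau$ is symmetric and $\tau'$ is antisymmetric. Putting $\bar a=L-3-a$, we obtain
\begin{equation}
D=\sum_{a=0}^{L-3}\big[-4\tau(a,\bar a)+i(n+2)\tau'(a,\bar a)\big]\Delta(a),\qquad
\Delta(a)=\sum_{b+c=\bar a}\big[g(a,b,c)-g(c,b,a)\big].\label{D}
\end{equation}
By \eqref{tau}, only the first term is present for odd $L$, and only the second for even $L$.

\paragraph{The wave function} Let $f_j(b)=f(j,b,L-1-j-b)$. The sum defining $\Delta$ telescopes, and the cyclicity of $f$ gives
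\begin{equation}
\Delta(a)=2f_0(a+1)-2f_0(\bar a+1)-f_0(a)+f_0(\bar a+2)+f_1(\bar a+1)-f_1(a).
\end{equation}
We group the terms of \eqref{f} according to $k=\sigma_3$, and call the other two labels $l,l'$. Then
\begin{equation}
f_j(b)=\sum_kB_k\,\varphi_k(j+1)\,\xi_k^{b+1},\qquad B_k=\frac{iQ(u_k-i)}{Q'(u_k)},\qquad
\varphi_k(j)=\frac{u_{ll'}+i}{u_{ll'}}\,\xi_l^{-j}+(l\leftrightarrow l').
\end{equation}
One has $\varphi_k(0)=2$ and $\varphi_k(1)=1+(\xi_l\xi_{l'})^{-1}=1+\xi_k$. Using $\sum_j(\xi_j+\xi_j^{-1})=6-\gamma$, we also get
\begin{equation}
\varphi_k(2)=(\xi_l^{-1}+\xi_{l'}^{-1})\varphi_k(1)-\xi_k\varphi_k(0)=(6-\gamma)\xi_k-(1+\xi_k)^2 .
\end{equation}
It follows that
\begin{equation}
\Delta(a)=\sum_kB_k\Big\{\xi_k^{a+2}\big[3\xi_k-3+\gamma\big]+\xi_k^{\bar a+2}\big[(3-\gamma)\xi_k-3\big]\Big\}.
\end{equation}
In \eqref{D} we exchange $a$ and $\bar a$ in the second term. The sum of the two square brackets is $(6-\gamma)(\xi_k-1)$, and their difference is $\gamma(\xi_k+1)$. With \eqref{tau} this yields
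\begin{equation}
D=\begin{cases}8(\gamma-6)\,\Sigma_-,&L\text{ odd},\\ 4i(n+2)\gamma\,\Sigma_+,&L\text{ even},\end{cases}\qquad
\Sigma_\pm=\sum_{r,k,a}w_r(r+1)^a(r-1)^{\bar a}B_k\,\xi_k^{a+2}(\xi_k\pm1).\label{DS}
\end{equation}

\paragraph{The sums} The sum over $a$ is geometric,
\begin{equation}
\sum_{a=0}^{L-3}(r+1)^a(r-1)^{\bar a}\xi_k^{a+2}=\frac{u_k-\frac i2}{2u_k+ir}\Big[(r+1)^{L-2}\xi_k^L-(r-1)^{L-2}\xi_k^2\Big].\label{geo}
\end{equation}
The denominator does not vanish. The set of roots is invariant under complex conjugation~\cite{Vladimirov}, so $q$ is real, and \eqref{Q} then excludes non-zero imaginary roots. If $u_1=0$, then \eqref{Q} gives $u_2u_3=\frac14$, and \eqref{BAE} for $k=1$ forces $u_2+u_3=0$. This is the singular set $\{0,\pm\frac i2\}$, which we have excluded.

For the sum over $k$ we use
\begin{align}
P(v)&\equiv\sum_k\frac{B_k\xi_k^2}{u_k-v}=i\,\xi(v)^2\Big[1-\frac{Q(v-i)}{Q(v)}\Big]+\frac\gamma{v-\frac i2},\\
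\tilde P(v)&\equiv\sum_k\frac{B_k\xi_k^L}{u_k-v}=-i\,\xi(v)^{-2}\Big[1-\frac{Q(v+i)}{Q(v)}\Big]+\frac\gamma{v+\frac i2}.
\end{align}
In the first line both sides vanish at infinity and have the same residues at $v=u_k$. The pole at $v=\frac i2$ cancels because $Q(v-i)/Q(v)=1+i\gamma(v-\frac i2)+\dots$. The second line is the first with $i\to-i$, since \eqref{BAE} gives $B_k\xi_k^{L+2}=-iQ(u_k+i)/Q'(u_k)$. At large $v$ the two lines show that $\sum_kB_k\xi_k^2=\sum_kB_k\xi_k^L=3-\gamma$.

We insert \eqref{geo} into \eqref{DS}, use $(\xi_k-1)(u_k-\frac i2)=i$ and $(\xi_k+1)(u_k-\frac i2)=2u_k$, and send $r\to-r$ in the terms with $(r-1)^{L-2}$. For the relevant parity of $L$ the result is
\begin{equation}
\Sigma_-=\frac i2\sum_rw_r(r+1)^{L-2}U_r,\qquad\Sigma_+=-\frac i2\sum_rw_r\,r\,(r+1)^{L-2}U_r,\label{SU}
\end{equation}
where
\begin{align}
U_r=P(\tfrac{ir}2)+\tilde P(-\tfrac{ir}2)
&=-i\,\frac{(r+1)^2}{(r-1)^2}\bigg[\frac{Q(\frac{ir}2-i)}{Q(\frac{ir}2)}-\frac{Q(-\frac{ir}2+i)}{Q(-\frac{ir}2)}\bigg]\nonumber\\
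&=\frac{q\,(r+1)^2\big[24+\gamma(r+1)(r-3)\big]}{16\prod_k\big(u_k^2+\frac{r^2}4\big)} .
\end{align}
The last step uses the cubic \eqref{Q}, and the case $r=1$ follows by continuity. Substituting \eqref{SU} into \eqref{DS} and dividing by $2^{(L-2)/2}\|\cO\|=2^{(L-2)/2}\gamma\sqrt{\mathcal N/(L+2)}$ gives \eqref{main}. \qed

\begin{thebibliography}{99}
\bibitem{CMT99} N.~R.~Constable, R.~C.~Myers and O.~Tafjord, \emph{The noncommutative bion core}, Phys.\ Rev.\ D61 (2000) 106009, hep-th/9911136.
\bibitem{CLT} J.~Castelino, S.~Lee and W.~Taylor, \emph{Longitudinal 5-branes as 4-spheres in matrix theory}, Nucl.\ Phys.\ B526 (1998) 334, hep-th/9712105.
\bibitem{CMT01} N.~R.~Constable, R.~C.~Myers and O.~Tafjord, \emph{Non-abelian brane intersections}, JHEP 06 (2001) 023, hep-th/0102080.
\bibitem{MW} R.~C.~Myers and M.~C.~Wapler, \emph{Transport properties of holographic defects}, JHEP 12 (2008) 115, arXiv:0811.0480.
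\bibitem{dLKZ} M.~de Leeuw, C.~Kristjansen and K.~Zarembo, \emph{One-point functions in defect CFT and integrability}, JHEP 08 (2015) 098, arXiv:1506.06958.
\bibitem{PPV1} L.~Piroli, B.~Pozsgay and E.~Vernier, \emph{What is an integrable quench?}, Nucl.\ Phys.\ B925 (2017) 362, arXiv:1709.04796.
\bibitem{source} M.~de Leeuw, C.~Kristjansen and G.~Linardopoulos, \emph{One-point functions of non-protected operators in the $SO(5)$ symmetric D3-D7 dCFT}, J.\ Phys.\ A50 (2017) 254001, arXiv:1612.06236.
\bibitem{dLKL18} M.~de Leeuw, C.~Kristjansen and G.~Linardopoulos, \emph{Scalar one-point functions and matrix product states of AdS/dCFT}, Phys.\ Lett.\ B781 (2018) 238, arXiv:1802.01598.
\bibitem{twisted} M.~de Leeuw, T.~Gombor, C.~Kristjansen, G.~Linardopoulos and B.~Pozsgay, \emph{Spin chain overlaps and the twisted Yangian}, JHEP 01 (2020) 176, arXiv:1912.09338.
\bibitem{GomborAll} T.~Gombor, \emph{Exact overlaps for ``all'' integrable matrix product states of rational spin chains}, arXiv:2410.23282.
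\bibitem{nonint} M.~de Leeuw, C.~Kristjansen and K.~E.~Vardinghus, \emph{A non-integrable quench from AdS/dCFT}, arXiv:1906.10714.
\bibitem{PPV2} B.~Pozsgay, L.~Piroli and E.~Vernier, \emph{Integrable matrix product states from boundary integrability}, SciPost Phys.\ 6 (2019) 062, arXiv:1812.11094.
\bibitem{dLH} M.~de Leeuw and A.~Holguin, \emph{Integrable conformal defects in $\mathcal N=4$ SYM}, arXiv preprint.
\bibitem{KMZ} C.~Kristjansen, D.~M\"uller and K.~Zarembo, \emph{Integrable boundary states in D3-D5 dCFT: beyond scalars}, arXiv:2005.01392.
\bibitem{GB} T.~Gombor and Z.~Bajnok, \emph{Boundary states, overlaps, nesting and bootstrapping AdS/dCFT}, JHEP 10 (2020) 123, arXiv:2004.11329.
\bibitem{review} G.~Linardopoulos, \emph{String theory methods for defect CFTs}, arXiv:2501.11985.
\bibitem{MZ} J.~A.~Minahan and K.~Zarembo, \emph{The Bethe ansatz for $\mathcal N=4$ super Yang-Mills}, JHEP 03 (2003) 013, hep-th/0212208.
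\bibitem{Beisert} N.~Beisert, \emph{The $su(2|3)$ dynamic spin chain}, Nucl.\ Phys.\ B682 (2004) 487, hep-th/0310252; \emph{The dilatation operator of $\mathcal N=4$ super Yang-Mills theory and integrability}, Phys.\ Rept.\ 405 (2004) 1, hep-th/0407277.
\bibitem{Gaudin} M.~Gaudin, \emph{La fonction d'onde de Bethe}, Masson, 1983.
\bibitem{Korepin} V.~E.~Korepin, \emph{Calculation of norms of Bethe wave functions}, Commun.\ Math.\ Phys.\ 86 (1982) 391.
\bibitem{BKS} N.~Beisert, C.~Kristjansen and M.~Staudacher, \emph{The dilatation operator of conformal $\mathcal N=4$ super Yang-Mills theory}, Nucl.\ Phys.\ B664 (2003) 131, hep-th/0303060.
\bibitem{CKS} A.~Chalabi, C.~Kristjansen and C.~Su, \emph{Integrable corners in the space of Gukov-Witten surface defects}, arXiv:2503.22598.
\bibitem{GomborK} T.~Gombor, \emph{On the classification of rational K-matrices}, arXiv:1904.03044.
\bibitem{Helgason} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978, chapter X.
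\bibitem{Basso} B.~Basso, F.~Coronado, S.~Komatsu, H.~T.~Lam, P.~Vieira and D.-l.~Zhong, \emph{Asymptotic four point functions}, arXiv:1701.04462, appendix E.
\bibitem{Vladimirov} A.~A.~Vladimirov, \emph{Proof of the invariance of the Bethe-ansatz solutions under complex conjugation}, Theor.\ Math.\ Phys.\ 66 (1986) 102.
\end{thebibliography}
\end{document}
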